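\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dL}{\mathcal{L}}
\newcommand{\dR}{\mathcal{R}}
\newcommand{\kl}[1]{\underline{H}_{#1}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{Positive roots and Garside normal form\\ in the 2-braid group}
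\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jensen's theorem that the Garside normal form of a
positive braid can be read off from its action on a categorified left cell
module. The proof works for every Coxeter type and computes only the action of
the generators. The remaining information comes from the fact that a simple
object cannot be split by a truncation triangle, together with the sign of a
root. We also determine the set of anchors exactly. Faithfulness of the
$2$-braid group in finite type and Paris' embedding theorem follow.
\end{abstract}

\section{Introduction}

Rouquier \cite{Ro} attached to each element $\sigma$ of a generalized braid
group a complex $F_\sigma$ of Soergel bimodules, and conjectured that
$F_\sigma$ determines $\sigma$. Work of Khovanov and Seidel \cite{KS} settles
type $A$, and work of Brav and Thomas \cite{BT} settles type $ADE$. Jensen
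\cite{Je} obtained all finite types from a theorem valid in arbitrary type.
If a positive braid with Garside normal form $w_m\cdots w_1$ acts on a certain
categorified left cell module, then the highest perverse degree reached is $m$,
and the simple quotients in that degree, called anchors, detect the left
descent set of $w_m$. His proof determines the minimal complexes produced by
alternating words in two generators. It then establishes three statements by a
simultaneous double induction with seven cases.

Other proofs are known for the analogous actions in type $ADE$. Hirano and
Wemyss \cite{HW} simplify \cite{BT} by showing that a reduced braid acts through
a single tilting module and following the resulting torsion pairs along the
normal form. Licata and Queffelec \cite{LQ} use a ping-pong argument. Nordskova
and Volkov \cite{NV} avoid the normal form and prove just the implication
needed for faithfulness.

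We prove Jensen's theorem in all types (see Theorem~\ref{thmMain}) without rank
two complexes and without tilting modules. The key step is that a reduced braid
$w$ sends a simple perverse object of colour $t$ to perverse degree $0$ or $1$,
according to whether the root $w(\alpha_t)$ is positive or negative (see
Proposition~\ref{propReduced}). Induction on the length confines the image to
these two degrees, simplicity forces it into one of them, and an Euler
characteristic tells which. One more induction, on the number of Garside
factors, gives the theorem. The conclusion is slightly stronger than in
\cite{Je}: we find all anchors, and we need no special choice of the left cell.
No result of \cite{Je} is used. As there, Soergel's conjecture is needed to set
up the categories; the linearity of Rouquier complexes is not used.

Several ideas are borrowed. Reading descents in the extreme degree is due to
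\cite{BT}, and the setting and the notion of an anchor to \cite{Je}. The
induction on Garside factors follows the strategy of \cite{HW}, which is the
closest earlier argument. Lemma~\ref{lemPure} is a standard property of tilted
hearts \cite{HRS}, known in cluster theory as sign-coherence (see \cite{BY}, and
\cite{Na} for its use in an induction over successive tilts). The weights of
Lemma~\ref{lemWeights} belong to the theory of unfolding, which goes back to
Lusztig \cite{Lu}. They are an elementary version of the Frobenius--Perron
dimensions by which Heng and Licata \cite{HL} recover the geometric
representation from a categorical action; see also \cite{OA}. Our contribution
is to combine sign-coherence with these weights, so that they replace both the
calculations of \cite{Je} and the tilting theory of \cite{HW}.

\subsection{Structure of the paper}

\begin{description}
\item[Sections \ref{secHecke} to \ref{secBraid}] We fix notation and state the
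results that we quote.
\item[Section \ref{secMult}] We compute the left cell module and attach a
positive weight to each basis element.
\item[Section \ref{secCat}] The weights give an Euler characteristic on the
categorified module with values in the geometric representation.
\item[Section \ref{secPerv}] We describe the simple perverse objects and prove
sign-coherence.
\item[Section \ref{secMain}] We treat generators, reduced braids and positive
braids in turn, and deduce faithfulness.
\end{description}

\subsection{Roots, cells and the Hecke algebra}\label{secHecke}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let
$m_{r,t}\in\{2,3,\dots,\infty\}$ be the order of $rt$ for $r\ne t$ in $S$. We
write $\dL(w)$ and $\dR(w)$ for the left and right descent sets of $w$.

The \emph{geometric representation} $V=\bigoplus_{t\in S}\R\alpha_t$ is given by
\[
r(\alpha_r)=-\alpha_r,\qquad
r(\alpha_t)=\alpha_t+2\cos(\pi/m_{r,t})\,\alpha_r\quad(t\ne r).
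\]
Let $V_+$ be the set of non-zero vectors with non-negative coordinates. By
\cite[Theorem 5.4]{Hu},
\begin{equation}\label{eqRoots}
w(\alpha_t)\in V_+\ \text{ if } t\notin\dR(w),\qquad
w(\alpha_t)\in -V_+\ \text{ if } t\in\dR(w).
\end{equation}

Let $C$ be the set of elements $x\ne1$ with exactly one reduced expression,
called the \emph{word} of $x$. Let $\widetilde C$ be the set of elements with
more than one. For $s\in S$, let $C_s$ consist of those $x\in C$ whose word ends
in $s$. The first letter of this word is the \emph{colour} $\pi_s(x)$, so that
$\dL(x)=\{\pi_s(x)\}$. The sets $C_s$ are the left cells studied in
\cite[Section 3]{Lu}. We fix an arbitrary $s\in S$ throughout.

By Tits' theorem \cite[Theorem 3.3.1]{BB}, every word can be made reduced by
braid moves and deletions of $tt$, and braid moves connect all reduced
expressions of an element. This gives \emph{Tits' criterion}: a non-empty word
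is the word of an element of $C$ if and only if it has no consecutive subword
$tt$ and no consecutive subword $trt\cdots$ of length $m_{r,t}$.

\begin{lem}\label{lemColours}
If $(W,S)$ is irreducible, then $\pi_s\colon C_s\to S$ is surjective. If its
Coxeter graph is a simply-laced tree, then $\pi_s$ is bijective.
\end{lem}
\begin{proof}
A shortest path from $t$ to $s$ in the Coxeter graph satisfies Tits' criterion.
In simply-laced type the criterion describes the paths without backtracking,
and a tree has only one of these from $t$ to $s$.
\end{proof}

Let $\mathbf H$ be the Hecke algebra over $\Z[v,v^{-1}]$, with Kazhdan--Lusztig
basis $\{\kl w\}$. It is generated by the $\kl r$ for $r\in S$. We quote two facts
from \cite[(2.3.a), (2.3.c), (2.3.e)]{KL}. First, there are integers $\mu(y,z)$
such that
\begin{equation}\label{eqKL}
\kl r\kl z=
\begin{cases}
(v+v^{-1})\kl z&\text{if } rz<z,\\
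\kl{rz}+\sum_{y<z,\ ry<y}\mu(y,z)\kl y&\text{if } rz>z.
\end{cases}
\end{equation}
Second, if $y<z$ and $t\in\dL(z)\setminus\dL(y)$, then
\begin{equation}\label{eqMu}
\mu(y,z)=1\ \text{ if } z=ty,\qquad \mu(y,z)=0\ \text{ otherwise.}
\end{equation}

\subsection{Soergel bimodules}

Let $R$ be the ring of polynomial functions on $V$, with $V^*$ in degree $2$.
Grading shifts are defined by $M(1)^i=M^{i+1}$, and tensor products over $R$ are
written as juxtaposition. The category $\cB$ of \emph{Soergel bimodules} is
generated by $R$ and the graded bimodules $B_t=R\otimes_{R^t}R(1)$ under tensor
products, shifts, finite direct sums and direct summands. Its morphisms are the
bimodule maps of degree $0$. The following is due to Soergel \cite{So} and to
Elias and Williamson \cite{EW}; see \cite{Li} for the passage to the geometric
representation.

\begin{thm}\label{thmSoergel}
The category $\cB$ is Krull--Schmidt. Its indecomposable objects are pairwise
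non-isomorphic bimodules $B_w(j)$, for $w\in W$ and $j\in\Z$. The map
$v^j\kl w\mapsto[B_w(j)]$ is a ring isomorphism from $\mathbf H$ to the split
Grothendieck ring of $\cB$. For $j\le0$,
\begin{equation}\label{eqHom}
\Hom(B_x,B_y(j))=
\begin{cases}
\R\cdot\mathrm{id}&\text{if } x=y\text{ and } j=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{thm}

\subsection{Positive braids and the 2-braid group}\label{secBraid}

The braid group $Br$ and the braid monoid $Br^+$ are generated by $S$, subject
to the relations $rtr\cdots=trt\cdots$ with $m_{r,t}<\infty$ letters on each
side. The reduced expressions of $w\in W$ all define the same element of
$Br^+$. It is called a \emph{reduced braid} and is again denoted by $w$. Every
$\sigma\in Br^+$ has a unique factorization $\sigma=w_m\cdots w_1$ into
non-trivial reduced braids such that
\begin{equation}\label{eqGarside}
\dR(w_{i+1})\subseteq\dL(w_i)\qquad(1\le i<m).
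\end{equation}
This is its \emph{Garside normal form} (see \cite[Section 4]{Mi}). If $W$ is
finite, every element of $Br$ has the form $\sigma^{-1}\tau$ with $\sigma$ and
$\tau$ positive (see \cite[Section 5]{BS}).

Let $F_t$ be the complex $B_t\to R(1)$ in cohomological degrees $0$ and $1$,
with differential $a\otimes b\mapsto ab$. By \cite{Ro}, the $F_t$ are invertible
in the bounded homotopy category $K^b(\cB)$ and satisfy the braid relations up
to isomorphism. Thus each $\sigma\in Br$ has a complex $F_\sigma$, with
$F_{\sigma\tau}\cong F_\sigma F_\tau$. These complexes form the
\emph{$2$-braid group}.

\section{Consequences of the multiplication formula}\label{secMult}

For $x\in C_s$ of colour $t$ and $r\in S\setminus\{t\}$, put
\[
N_r(x)=\{\,y\in\{rx,\,tx\}\mid y\in C_s\text{ and }\pi_s(y)=r\,\}.
\]
The next lemma is well known (see \cite[Section 3]{Lu}).

\begin{lem}\label{lemMult}
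The span $I$ of the $\kl z$ with $z\in\widetilde C$ is a left ideal of
$\mathbf H$. For $x\in C_s$ and $r\ne\pi_s(x)$ we have
$\kl r\kl x\equiv\sum_{y\in N_r(x)}\kl y$ modulo $I$.
\end{lem}
\begin{proof}
Let $z\ne1$ and $rz>z$, and let $y\notin\widetilde C$ index a term of the sum in
\eqref{eqKL}. Then $y\in C$ and $\dL(y)=\{r\}$, so \eqref{eqMu} applies to every
$t\in\dL(z)$. For $z=x$ this gives the congruence.

If $z\in\widetilde C$, then $rz\in\widetilde C$. Moreover $\mu(y,z)=0$, since
otherwise every reduced expression of $z$ would be the letter $zy^{-1}$ followed
by the word of $y$. Hence $\kl r\kl z\in I$. For $rz<z$ this is clear from
\eqref{eqKL}.
\end{proof}

\begin{lem}\label{lemWeights}
There are real numbers $c_x>0$, for $x\in C_s$, such that
\[
\sum_{y\in N_r(x)}c_y=2\cos(\pi/m_{r,t})\,c_x
\qquad\text{whenever } t=\pi_s(x)\ne r.
\]
\end{lem}
\begin{proof}
Given $x$ and $r$, let $k$ be the length of the longest initial segment
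$trt\cdots$ of the word of $x$. By Tits' criterion, $1\le k<m_{r,t}$ and
\[
rx\in N_r(x)\iff k+1<m_{r,t},\qquad tx\in N_r(x)\iff k>1.
\]
Put $q_i=\sin(i\pi/m_{r,t})$, or $q_i=i$ if $m_{r,t}=\infty$. Define positive
numbers recursively by
\[
c_s=1,\qquad c_{rx}=\frac{q_{k+1}}{q_k}\,c_x\quad\text{if } rx\in N_r(x).
\]
This is unambiguous, because each element of $C_s\setminus\{s\}$ arises in exactly
one way by prefixing a letter to the word of an element of $C_s$. If $k>1$, the
rule applied to $x=t(tx)$ gives $c_{tx}=(q_{k-1}/q_k)\,c_x$. Since $q_{k-1}=0$ for
$k=1$, and $q_{k+1}=0$ for $k+1=m_{r,t}$, we get in all cases
\[
\sum_{y\in N_r(x)}c_y=\frac{q_{k+1}+q_{k-1}}{q_k}\,c_x
=2\cos(\pi/m_{r,t})\,c_x.\qedhere
\]
\end{proof}

\begin{ex}
In type $B_3$, with $m_{s,t}=3$ and $m_{t,u}=4$, the elements $s$, $ts$, $uts$,
$tuts$, $stuts$ of $C_s$ have weights $1$, $1$, $\sqrt2$, $1$, $1$.
\end{ex}

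\section{The categorified left cell module}\label{secCat}

Following \cite{Je}, divide $\cB$ by the morphisms that factor through finite
sums of bimodules $B_z(j)$ with $z\in\widetilde C$. Let $\cC_s$ be the full
additive subcategory of the quotient generated by the $B_x(j)$ with $x\in C_s$.
By the Krull--Schmidt property these objects remain non-zero. So \eqref{eqHom}
holds in $\cC_s$, which is Krull--Schmidt with these indecomposable objects.

By Theorem~\ref{thmSoergel} and Lemma~\ref{lemMult}, tensoring on the left with a
Soergel bimodule descends to the quotient and preserves $\cC_s$, and
\begin{equation}\label{eqAction}
B_rB_x\cong
\begin{cases}
B_x(1)\oplus B_x(-1)&\text{if } r=\pi_s(x),\\
\bigoplus_{y\in N_r(x)}B_y&\text{otherwise.}
\end{cases}
\end{equation}
The first isomorphism already holds in $\cB$. The complexes $F_\sigma$ therefore
act on $\cD=K^b(\cC_s)$ by triangulated autoequivalences commuting with the
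grading shift.

For $X\in\cD$, define the Euler characteristic
\[
\chi(X)=\sum(-1)^{n-j}\,c_x\,\alpha_{\pi_s(x)}\in V,
\]
where the sum has one term for each summand $B_x(j)$ in each cohomological degree
$n$. It is the image under an additive map of the usual Euler characteristic in
the split Grothendieck group of $\cC_s$. Hence it is invariant under isomorphism
in $\cD$ and additive on distinguished triangles.

\begin{lem}\label{lemEuler}
For $w\in W$ and $X\in\cD$ we have $\chi(F_w^{\pm1}X)=w^{\pm1}\chi(X)$.
\end{lem}
\begin{proof}
It suffices to show $\chi(F_rB_x)=r\chi(B_x)$ for $r\in S$ and $x\in C_s$. With
$t=\pi_s(x)$, the left side is $\chi(B_rB_x)+c_x\alpha_t$. By \eqref{eqAction}
and Lemma~\ref{lemWeights}, this equals $-c_x\alpha_t$ if $r=t$, and
$c_x(\alpha_t+2\cos(\pi/m_{r,t})\alpha_r)$ otherwise.
\end{proof}

\section{The perverse t-structure}\label{secPerv}

We recall the construction from \cite[Section 6]{EW}. By cancelling contractible
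summands, any object of $\cD$ can be represented by a \emph{minimal} complex, in
which no component of the differential between indecomposable summands is
invertible. A summand $B_x(j)$ in cohomological degree $n$ has \emph{perverse
degree} $n-j$. Let $\cD^{\le k}$ (resp.\ $\cD^{\ge k}$) consist of the objects
isomorphic to a minimal complex whose summands all have perverse degree $\le k$
(resp.\ $\ge k$).

By \eqref{eqHom}, the summands of perverse degree $\le k$ in a minimal complex $X$
form a subcomplex $\tau_{\le k}X$, which splits off termwise and has quotient
$\tau_{\ge k+1}X\in\cD^{\ge k+1}$. Also by \eqref{eqHom},
$\Hom(\cD^{\le k},\cD^{\ge k+1})=0$. This defines the \emph{perverse
t-structure}, with heart $\cA=\cD^{\le0}\cap\cD^{\ge0}$ and cohomology functors
${}^p\mathcal H^k$. It is preserved by the \emph{perverse shifts}
$X\sh j=X(j)[-j]$.

We use three general properties of t-structures (see \cite[Section 1.3]{BBD}).
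The subcategories $\cD^{\le k}$ and $\cD^{\ge k+1}$ are each other's orthogonals.
They are closed under extensions. The heart is abelian, and its short exact
sequences are the distinguished triangles with all three terms in $\cA$.

\begin{lem}\label{lemHeart}
\leavevmode
\begin{enumerate}
\item $\cD^{\le k}$ (resp.\ $\cD^{\ge k}$) is generated under extensions by the
objects $B_x\sh j[-i]$ with $i\le k$ (resp.\ $i\ge k$).
\item The simple objects of $\cA$ are the $B_x\sh j$, and every non-zero object
of $\cA$ has a simple subobject.
\item If $0\ne M\in\cA$, then $\chi(M)\in V_+$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), filter a minimal complex by cohomological degree. Part (iii) is clear
from the definition of $\chi$.

For (ii), let $M\ne0$ be a minimal complex in $\cA$. An indecomposable summand of
its last non-zero term gives a chain map $B_x\sh j\to M$, which is not
null-homotopic by \eqref{eqHom}. If $M$ is a subobject of some $B_y\sh i$, then
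the composite $B_x\sh j\to B_y\sh i$ is non-zero, hence invertible by
\eqref{eqHom}, and so $M=B_y\sh i$. Thus all the $B_y\sh i$ are simple. For
arbitrary $M$, the map $B_x\sh j\to M$ is then a monomorphism.
\end{proof}

We call $\pi_s(x)$ the \emph{colour} of the simple object $B_x\sh j$, and write
$\cD^{[0,1]}=\cD^{\ge0}\cap\cD^{\le1}$.

\begin{lem}[Sign-coherence]\label{lemPure}
Let $\Phi$ be a triangulated autoequivalence of $\cD$ that sends all simple
objects of $\cA$ into $\cD^{[0,1]}$. Then for each simple $L$, the object
$\Phi L$ lies in $\cA$ or in $\cA[-1]$, and $\Phi^{-1}L$ lies in $\cA$ or in
$\cA[1]$.
\end{lem}
\begin{proof}
Lemma~\ref{lemHeart}(i) gives $\Phi\cD^{\ge1}\subseteq\cD^{\ge1}$ and
$\Phi\cD^{\le-1}\subseteq\cD^{\le0}$. Passing to orthogonals,
\begin{equation}\label{eqInverse}
\Phi^{-1}\cD^{\le0}\subseteq\cD^{\le0},\qquad
\Phi^{-1}\cD^{\ge1}\subseteq\cD^{\ge0}.
\end{equation}
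Truncate $\Phi L$ and apply $\Phi^{-1}$. This gives a distinguished triangle
$X\to L\to Y\to X[1]$ with
\[
X=\Phi^{-1}\tau_{\le0}\Phi L\in\cD^{\le0},\qquad
Y=\Phi^{-1}\tau_{\ge1}\Phi L\in\cD^{\ge0}.
\]
Now $X$ is an extension of $L$ by $Y[-1]$, so it also lies in $\cD^{\ge0}$.
Likewise $Y$ is an extension of $X[1]$ by $L$, so it also lies in $\cD^{\le0}$.
The triangle is therefore a short exact sequence in $\cA$. As $L$ is simple,
$Y=0$ or $X=0$, which is the first claim. By \eqref{eqInverse}, the functor
$\Phi^{-1}[-1]$ satisfies the same hypothesis as $\Phi$, and the second claim
follows.
\end{proof}

\section{Main results}\label{secMain}

The only complexes we have to compute are the $F_tB_x$.

\begin{lem}\label{lemGenerator}
Let $t\in S$ and let $L\in\cA$ be simple. If $L$ has colour $t$, then
$F_tL\cong L\sh{-1}[-1]$. Otherwise $F_tL\in\cA$.
\end{lem}
\begin{proof}
We may take $L=B_x$, so that $F_tL$ is the complex $B_tB_x\to B_x(1)$. If
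$t\ne\pi_s(x)$, it lies in $\cA$ by \eqref{eqAction}. If $t=\pi_s(x)$, its
differential is a surjection of bimodules $B_x(1)\oplus B_x(-1)\to B_x(1)$. The
summand $B_x(-1)$ vanishes in the lowest non-zero degree of $B_x(1)$. So the
component $B_x(1)\to B_x(1)$ is non-zero, hence invertible by \eqref{eqHom}.
Cancelling it leaves $B_x(-1)=B_x\sh{-1}[-1]$.
\end{proof}

The next result lifts \eqref{eqRoots} from $V$ to $\cD$.

\begin{prop}\label{propReduced}
Let $w\in W$ and let $L\in\cA$ be simple of colour $t$. Then
\[
F_wL\in
\begin{cases}
\cA&\text{if } t\notin\dR(w),\\
\cA[-1]&\text{if } t\in\dR(w),
\end{cases}
\qquad
F_w^{-1}L\in
\begin{cases}
\cA&\text{if } t\notin\dL(w),\\
\cA[1]&\text{if } t\in\dL(w).
\end{cases}
\]
In particular, $F_w\cA\subseteq\cD^{[0,1]}$ and
$F_w\cD^{\le k}\subseteq\cD^{\le k+1}$ for all $k$.
\end{prop}
\begin{proof}
The last sentence follows from the display by Lemma~\ref{lemHeart}(i). We prove
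the display for all $L$ by induction on the length of $w$, the case $w=1$ being
trivial.

Write $w=ur$ with $r\in S\setminus\dR(u)$, and apply Lemma~\ref{lemGenerator}
and the statement for $u$. If $t\ne r$, then
$F_wL\in F_u\cA\subseteq\cD^{[0,1]}$. If $t=r$, then
$F_wL\cong F_uL\sh{-1}[-1]\in\cA[-1]$, because $r\notin\dR(u)$. Hence
Lemma~\ref{lemPure} applies to $F_w$, and $F_w^{\pm1}L$ lies in $\cA$ or in
$\cA[\mp1]$.

By Lemma~\ref{lemHeart}(iii), $\chi(F_w^{\pm1}L)$ lies in $V_+$ in the first case
and in $-V_+$ in the second. By Lemma~\ref{lemEuler} it is a positive multiple of
$w^{\pm1}(\alpha_t)$. So \eqref{eqRoots} decides which case occurs, since
$\dR(w^{-1})=\dL(w)$.
\end{proof}

\begin{defn}[\cite{Je}]
Let $0\ne X\in\cD$, and let $k$ be the largest integer with
${}^p\mathcal H^k(X)\ne0$. For $x\in C_s$, the bimodule $B_x$ is an \emph{anchor}
of $X$ if $\Hom(X,B_x\sh j[-k])\ne0$ for some $j\in\Z$.
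\end{defn}

Since $X\in\cD^{\le k}$, this space equals $\Hom({}^p\mathcal H^k(X),B_x\sh j)$.
Thus $X$ and ${}^p\mathcal H^k(X)$ have the same anchors.

Put $B=\bigoplus_{y\in C_s}B_y$. When $C_s$ is infinite this is a formal sum:
functors are applied to each summand, and $\Hom(F_\sigma B,-)$ means
$\prod_y\Hom(F_\sigma B_y,-)$.

\begin{thm}\label{thmMain}
Let $(W,S)$ be irreducible, and let $\sigma\in Br^+$ have Garside normal form
$w_m\cdots w_1$ with $m\ge1$.
\begin{enumerate}
\item The largest $k$ with ${}^p\mathcal H^k(F_\sigma B)\ne0$ is $m$.
\item For $x\in C_s$, the bimodule $B_x$ is an anchor of
${}^p\mathcal H^m(F_\sigma B)$ if and only if $\pi_s(x)\in\dL(w_m)$.
\end{enumerate}
In particular, $\pi_s$ maps the set of indices of anchors onto $\dL(w_m)$, and
does so bijectively if the Coxeter graph is a simply-laced tree.
\end{thm}
\begin{proof}
Put $w=w_m$ and $\beta=w_{m-1}\cdots w_1$. Proposition~\ref{propReduced} gives
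$F_\beta B\in\cD^{\le m-1}$ and $F_\sigma B\in\cD^{\le m}$. We show by induction
on $m$ that
\begin{equation}\label{eqAnchor}
\Hom(F_\sigma B,\,B_x\sh j[-m])\cong\Hom(F_\beta B,\,F_w^{-1}B_x\sh j[-m])
\end{equation}
is non-zero for some $j$ if and only if $\pi_s(x)\in\dL(w)$.

If $\pi_s(x)\notin\dL(w)$, then $F_w^{-1}B_x\in\cA$. The target on the right of
\eqref{eqAnchor} lies in $\cD^{\ge m}$, so the space vanishes.

If $\pi_s(x)\in\dL(w)$, then $M=F_w^{-1}B_x[-1]$ is a non-zero object of $\cA$.
Choose a simple subobject $L\subseteq M$. Then
\[
\Hom(F_wL,\,B_x[-1])\cong\Hom(L,M)\ne0,
\]
so $F_wL\notin\cA$. By Proposition~\ref{propReduced}, the colour of $L$ lies in
$\dR(w)$. For some $j$ there is a non-zero morphism
\[
f\colon F_\beta B\longrightarrow L\sh j[1-m].
\]
Indeed, for $m=1$ we take a projection from $B$. For $m>1$ the colour of $L$ lies
in $\dL(w_{m-1})$ by \eqref{eqGarside}, so the induction hypothesis provides $f$.

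Compose $f$ with the map $L\sh j[1-m]\to M\sh j[1-m]$ induced by the inclusion.
If the composite were zero, $f$ would factor through
$(M/L)\sh j[-m]\in\cD^{\ge m}$ and hence vanish. So the composite is a non-zero
element of the right side of \eqref{eqAnchor}. This completes the induction.

As $\dL(w)$ is non-empty, Lemma~\ref{lemColours} provides an $x\in C_s$ with
colour in $\dL(w)$. Hence $F_\sigma B\notin\cD^{\le m-1}$, which proves (i). The
equivalence just established is then (ii), and the last sentence follows from
Lemma~\ref{lemColours}.
\end{proof}

Faithfulness follows by the usual cancellation argument (compare
\cite{BT,Je,NV}).

\begin{thm}\label{thmFaithful}
Let $(W,S)$ be irreducible. If $\sigma,\tau\in Br^+$ satisfy
$F_\sigma B_y\cong F_\tau B_y$ for all $y\in C_s$, then $\sigma=\tau$ in $Br^+$.
If $W$ is finite, then $Br$ acts faithfully on $K^b(\cC_s)$.
\end{thm}
\begin{proof}
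We use induction on the number of letters of $\sigma$. By
Theorem~\ref{thmMain}(i), if one of the two braids is trivial, so is the other.
Otherwise their leftmost Garside factors have a common left descent $t$, by
Theorem~\ref{thmMain}(ii). Write $\sigma=t\sigma'$ and $\tau=t\tau'$ in $Br^+$.
Applying $F_t^{-1}$ and the induction hypothesis gives $\sigma'=\tau'$.

If $W$ is finite, write a braid that acts trivially as $\sigma^{-1}\tau$ with
$\sigma,\tau$ positive. The first part gives $\sigma=\tau$.
\end{proof}

If $(W,S)$ is reducible, let $Br$ act on the categories $K^b(\cC_s)$ for all
$s\in S$ at once, and put $B=\bigoplus_{y\in C}B_y$. Irreducibility was used only
in the last paragraph of the proof of Theorem~\ref{thmMain}, to find an element
of a given colour $t$. Now $t\in C_t$ is such an element. So
Theorem~\ref{thmMain}(i), (ii) and Theorem~\ref{thmFaithful} hold for this action,
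with $C$ in place of $C_s$. Since the action of a braid depends only on its image
in $Br$, and indeed only on the isomorphism class of its Rouquier complex, we
recover the following two results.

\begin{cor}[Jensen \cite{Je}]
If $W$ is finite and $\sigma,\tau\in Br$ satisfy $F_\sigma\cong F_\tau$ in
$K^b(\cB)$, then $\sigma=\tau$.
\end{cor}

\begin{cor}[Paris \cite{Pa}]
For every Coxeter system $(W,S)$, the monoid $Br^+$ embeds in $Br$ under the
natural map.
\end{cor}

\begin{thebibliography}{BBD}

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).

\bibitem[BS]{BS} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und
Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

\bibitem[BT]{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian
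singularities}, Math. Ann. 351 (2011), 1005--1017.

\bibitem[BY]{BY} T.~Br\"ustle and D.~Yang, \emph{Ordered exchange graphs}, in:
Advances in representation theory of algebras, European Mathematical Society,
2013.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel
bimodules}, Ann. of Math. 180 (2014), 1089--1136.

\bibitem[HL]{HL} E.~Heng and A.~M.~Licata, \emph{Stability conditions and
Artin--Tits groups}, arXiv:2412.15919.

\bibitem[HRS]{HRS} D.~Happel, I.~Reiten and S.~O.~Smal\o, \emph{Tilting in abelian
categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996), no.~575.

\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem[HW]{HW} Y.~Hirano and M.~Wemyss, \emph{Faithful actions from hyperplane
arrangements}, Geom. Topol. 22 (2018), arXiv:1612.02582.

\bibitem[Je]{Je} L.~T.~Jensen, \emph{The 2-braid group and Garside normal form},
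Math. Z. 286 (2017), arXiv:1505.05353.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter
groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and
braid group actions}, J. Amer. Math. Soc. 15 (2002), 203--271.

\bibitem[Li]{Li} N.~Libedinsky, \emph{\'Equivalences entre conjectures de
Soergel}, J. Algebra 320 (2008), 2695--2705.

\bibitem[LQ]{LQ} A.~M.~Licata and H.~Queffelec, \emph{Braid groups of type ADE,
Garside monoids, and the categorified root lattice}, arXiv:1703.06011.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Some examples of square integrable
representations of semisimple $p$-adic groups}, Trans. Amer. Math. Soc. 277
(1983), 623--653.

\bibitem[Mi]{Mi} J.~Michel, \emph{A note on words in braid monoids}, J. Algebra
215 (1999), 366--377.

\bibitem[Na]{Na} K.~Nagao, \emph{Donaldson--Thomas theory and cluster algebras},
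Duke Math. J. 162 (2013), 1313--1367.

\bibitem[NV]{NV} A.~Nordskova and Y.~Volkov, \emph{Faithful actions of braid
groups by twists along ADE-configurations of spherical objects},
arXiv:1910.02401.

\bibitem[OA]{OA} OpenAI, \emph{Parabolic intersections in Artin groups},
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Pa]{Pa} L.~Paris, \emph{Artin monoids inject in their groups}, Comment.
Math. Helv. 77 (2002), 609--637.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and
braid groups}, Contemp. Math. 406 (2006), 137--167.

\bibitem[So]{So} W.~Soergel, \emph{Kazhdan-Lusztig-Polynome und unzerlegbare
Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007), 501--525.

\end{thebibliography}

\end{document}
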